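\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=1.4in]{geometry}

\title{A short proof of Andreev's Theorem on hyperbolic polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Proof}{\noindent{\bf Proof: }}
\newcommand{\Proofof}[1]{\noindent{\bf Proof of #1: }}
\newcommand{\Endproof}{$\Box$\par\vspace{.1in}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\maketitle

\begin{center}\bf Abstract\end{center}
{\small
Andreev's Theorem describes, by linear inequalities, the dihedral angles of the
compact non-obtuse hyperbolic polyhedra of a given combinatorial type other
than the tetrahedron, and asserts that the angles determine the polyhedron. We
give a short, self-contained proof of the whole theorem. The only unknowns are
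the distances from one face to the faces that do not touch it. They satisfy
explicit monotone equations, which we solve by Perron's method, as in the
theory of circle packings. A covering argument and linear algebra then produce
the polyhedron. No known polyhedron or circle packing is needed as a starting
point.
}

\begin{center}\bf R\'esum\'e\end{center}
{\small
Le th\'eor\`eme d'Andreev d\'ecrit, par des in\'egalit\'es lin\'eaires, les
angles di\`edres des poly\`edres hyperboliques compacts non obtus d'un type
combinatoire donn\'e, autre que le t\'etra\`edre, et affirme que ces angles
d\'eterminent le poly\`edre. Nous en donnons une d\'emonstration courte et
compl\`ete. Les seules inconnues sont les distances d'une face aux faces qui ne
la touchent pas. Elles v\'erifient des \'equations monotones explicites, que
nous r\'esolvons par la m\'ethode de Perron. Un argument de rev\^etement et un
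peu d'alg\`ebre lin\'eaire fournissent ensuite le poly\`edre.
}

\section{Statement of the theorem}

Andreev \cite{AND} classified the compact polyhedra in $\HH^3$ whose dihedral
angles are at most $\pi/2$. His proof, corrected and rewritten by Roeder,
Hubbard and Dunbar \cite{RHD}, uses the continuity method. It needs a rigidity
theorem of Cauchy's type, a study of degenerating polyhedra, and an initial
polyhedron of each combinatorial type. The last of these is the hardest part,
and is obtained by Whitehead moves, truncation and gluing.

Several other proofs are known. Hodgson \cite{H} derives the theorem from the
deeper result of Rivin and Hodgson \cite{RH}. Thurston \cite[Chapter 13]{T}
translated the problem into one about circle patterns. Marden and Rodin
\cite{MR} applied his method on the sphere, under a hypothesis that excludes
compact polyhedra. The pattern theorem without that hypothesis was proved by
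P.~Bowers and Stephenson \cite{BS}, within a theory of branched patterns.
J.~Bowers \cite{JB} proved it again by flowing from a tangency packing, using
infinitesimal rigidity and a limit argument for right angles. After a pattern
has been found, one must still show that it bounds a compact polyhedron of the
right type; see Zhou \cite[Section 3]{Z}.

The closest relative of the present proof is \cite{BS}, which we know through
the survey \cite[Section 1.3]{PB2}. The strategy described there is to delete
one circle and to find the hyperbolic radii of the others by Perron's method.
It goes back to Beardon and Stephenson \cite{BeS} and to P.~Bowers \cite{PB1},
and we adopt it. The angle sum equations, their monotonicity and the count in
Lemma \ref{BOUND} are Thurston's ideas. Confining a disc to the star of its
vertex, as in Lemma \ref{APART}, is also a standard device for circle patterns.
In that language our unknowns are geodesic curvatures, and Lemma \ref{MAX} is a
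form of the maximum principles of Van Eeuwen \cite{VE} and He \cite{HE}; see
also \cite{GJYZ,HLLY}. Lemma \ref{DISJOINT} is essentially due to Andreev
\cite{AND2}. Its proof and that of Lemma \ref{GRAM} use Vinberg's techniques for
non-obtuse polyhedra \cite{V}, recently presented by Martelli \cite{M}. None of
these results is assumed below.

What we add is a way of carrying out this strategy on the normal vectors of the
faces, where most of the work disappears. One $3\times3$ matrix replaces the
study of configurations of three circles. One formula, (\ref{THETA}), shows the
monotonicity without any differentiation. Uniqueness follows at once, because
the base face is arbitrary. Right angles, prismatic 3-circuits and the
triangular prism are covered by the general argument, with no induction and no
approximation of the angles. Beyond linear algebra and elementary geometry, we
use only the Euler characteristic, the Jordan--Schoenflies theorem for edge
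paths, and the simple connectivity of the disc.

\vspace{.1in}
Let $E^{n,1}$ denote $\mathbb{R}^{n+1}$ with the product
$\ip{x}{y}=-x_0y_0+x_1y_1+\cdots+x_ny_n$. A vector is {\it timelike} if
$\ip{x}{x}<0$, and $\HH^n=\{x:\ip{x}{x}=-1,\ x_0>0\}$. A convex polyhedron is
given by inequalities $\ip{x}{v_i}\le0$, where $v_i$ is the outward unit normal
of the face $F_i$. If $F_i$ and $F_j$ meet at dihedral angle $\alpha_{ij}$, then
$\ip{v_i}{v_j}=-\cos\alpha_{ij}$.

\vspace{.15in}
\noindent{\large\it The combinatorial conditions}
\vspace{.1in}

\noindent
An {\it abstract polyhedron} is a trivalent cell complex $C$ on $\mathbb{S}^2$
whose dual $C^*$ is a simplicial complex. We work in $C^*$. Its vertices
$0,\dots,N-1$, its edges $ij$ and its triangles $ijk$ stand for the faces, edges
and vertices of $C$. A {\it $k$-circuit} is a simple closed path of $k$ edges of
$C^*$. It is {\it prismatic} if no two of its edges lie in a common triangle,
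that is, if the edges of $C$ which it crosses have distinct endpoints. Thus a
3-circuit is prismatic unless it bounds a triangle.

\begin{thm}\label{MAIN}{\bf (Andreev's Theorem)}
Let $C$ be an abstract polyhedron with $N>4$ faces, and let a number
$\alpha_{ij}\le\pi/2$ be attached to each edge. A compact convex polyhedron in
$\HH^3$ of type $C$ with these dihedral angles exists if and only if:
\begin{enumerate}
\item[(1)] every $\alpha_{ij}$ is positive;
\item[(2)] the angles around each triangle of $C^*$ have sum $>\pi$;
\item[(3)] the angles along each prismatic 3-circuit have sum $<\pi$;
\item[(4)] the angles along each prismatic 4-circuit have sum $<2\pi$;
\item[(5)] whenever $i$ has exactly four neighbors $p,j,q,k$, in cyclic order,
$$\alpha_{ip}+\alpha_{iq}+\alpha_{pj}+\alpha_{jq}+\alpha_{qk}+\alpha_{kp}<3\pi.$$
\end{enumerate}
Any two such polyhedra differ by an isometry that respects the labels of the
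faces.
\end{thm}

Write $A_C$ for the set of non-obtuse angle assignments satisfying (1--5), and
call an edge {\it right} if its angle is $\pi/2$. Conditions (3--5) will be used
in the following form.

\begin{lem}\label{COMB}
For angles in $A_C$ the following hold.
\newline (a) A 3-circuit with angle sum $\ge\pi$, for instance one with two
right edges, bounds a triangle.
\newline (b) A 4-circuit of right edges bounds the union of two triangles that
share one of its diagonals.
\newline (c) No two vertices are joined by right edges to the same three
vertices.
\end{lem}

\Proof
Part (a) restates (3). In (b), condition (4) puts two edges of the circuit
$ijkl$ in a triangle, say $ijk$, and then $ikl$ is a triangle by (a).

For (c), suppose that $p$ and $q$ are joined to $i,j,k$ by right edges. If $pq$
were an edge, it would lie in three triangles, by (a). Hence (b) shows that
$pij$, $qij$, $pik$ and $qik$ are triangles. So the neighbors of $i$ are
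$p,j,q,k$, and the sum in (5) equals $3\pi$.
\Endproof

\section{Setup: heights above a face}\label{SETUP}

Let ${\cal P}^0_C$ be the space of compact non-obtuse polyhedra of type $C$,
with labeled faces, up to isometry. Its topology comes from the normal vectors.
We prove Theorem \ref{MAIN} in the stronger form given in \cite{RHD}.

\begin{thm}\label{HOMEO}
If $N>4$, taking dihedral angles defines a homeomorphism
${\cal P}^0_C\to A_C$.
\end{thm}

For angles in $(0,\pi/2]$ put $c_{ij}=\cos\alpha_{ij}\ge0$ and
$s_{ij}=\sin\alpha_{ij}>0$, with the convention $c_{ii}=-1$. For pairwise
adjacent $i,j,k$ put
$$b_i^{jk}=\frac{c_{jk}+c_{ij}c_{ik}}{s_{ij}s_{ik}}\ \ge0.$$
Since $s_{ij}s_{ik}(b_i^{jk}-1)=\cos\alpha_{jk}-\cos(\pi-\alpha_{ij}-\alpha_{ik})$,
\begin{equation}\label{SIGN}
b_i^{jk}-1\ \mbox{ has the same sign as }\ \pi-\alpha_{ij}-\alpha_{jk}-\alpha_{ik}.
\end{equation}

For the rest of this section, fix angles in $A_C$. For a triangle $t=ijk$, let
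$G_t$ be the matrix $(-c_{pq})_{p,q\in t}$. Its determinant is
$s_{ij}^2s_{ik}^2(1-(b_i^{jk})^2)$, which is positive by (2) and (\ref{SIGN}).
Its cofactors have the forms $s_{jk}^2$ and $c_{jk}+c_{ij}c_{ik}$. Hence
\begin{equation}\label{POS}
G_t\ \mbox{ is positive definite, and the entries of }\ G_t^{-1}\
\mbox{ are non-negative.}
\end{equation}

Choose any face as the {\it base} and label it $0$. Call another vertex of $C^*$
{\it near} if it is adjacent to $0$, and {\it far} otherwise. The triangles not
containing $0$ form a closed disc $D$. Its interior vertices are the far ones,
and its boundary edges are the $ij$ for which $0ij$ is a triangle. Since $N>4$,
the disc is not a single triangle, so each of its triangles has an interior
edge.

A {\it height vector} is a family $h=(h_i)_{i\ne0}$ with
$$h_i=c_{0i}\ \mbox{ for near } i,\qquad h_i>1\ \mbox{ for far } i.$$
We will look for normals of the form
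\begin{equation}\label{NORMALS}
v_0=(0,-1),\qquad v_i=(w_i,h_i)\qquad\mbox{in } E^{3,1}=E^{2,1}\oplus\mathbb{R}.
\end{equation}
For far $i$, the height $h_i$ will then be the hyperbolic cosine of the distance
from $F_i$ to the base. The vectors (\ref{NORMALS}) have unit length and make
the prescribed angles exactly when
\begin{equation}\label{W}
\ip{w_p}{w_q}=-c_{pq}-h_ph_q\qquad\mbox{for all } p,q\in t,
\end{equation}
for every triangle $t$ of $D$. On a single triangle this can always be arranged.

\begin{lem}\label{LOCAL}
Let $h$ be a height vector and $t=ijk$ a triangle of $D$. There is a basis
$w_i,w_j,w_k$ of $E^{2,1}$ satisfying (\ref{W}). If $ij$ is a boundary edge of
$D$, the span of $w_i$ and $w_j$ is positive definite. If it is an interior
edge, some non-negative combination of $w_i$ and $w_j$ is timelike.
\end{lem}

\Proof
Let (\ref{W}) define a symmetric form on the space with basis $w_i,w_j,w_k$.
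For $y=\sum a_pw_p$ we have
\begin{equation}\label{Q}
\ip{y}{y}=a^TG_ta-\Big(\sum a_ph_p\Big)^2.
\end{equation}
If $i$ is far, then $\ip{w_i}{w_i}=1-h_i^2<0$, and likewise for $j$. If both are
near, then $w_i/s_{0i}$ and $w_j/s_{0j}$ are unit vectors with product
$-b_0^{ij}$. By (\ref{SIGN}), (2) and (3), this product lies in $(-1,0]$ for a
boundary edge and is less than $-1$ for an interior edge. This proves the
statements about edges. As $t$ has an interior edge, the form takes a negative
value. By (\ref{Q}) it is positive definite on the plane $\sum a_ph_p=0$, so its
signature is $(2,1)$.
\Endproof

If $i$ is far, then $w_i^\perp$ is a Euclidean plane. Let $u_j,u_k$ be the
orthogonal projections of $w_j,w_k$ to it, and let $\theta_i^{jk}\in(0,\pi)$ be
the angle between them. Let $\Theta_i(h)$ be the sum of the $\theta_i^{jk}$ over
all triangles at $i$. The {\it height equations} are
\begin{equation}\label{EQ}
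\Theta_i(h)=2\pi\qquad\mbox{for every far } i.
\end{equation}
If no vertex is far, there are no unknowns and no equations.

The angles are easy to compute. We have
$u_j=w_j+\ip{w_j}{w_i}w_i/(h_i^2-1)$, so (\ref{W}) gives
\begin{equation}\label{UU}
(h_i^2-1)\ip{u_j}{u_k}
=(h_j+c_{ij}h_i)(h_k+c_{ik}h_i)-(c_{jk}+c_{ij}c_{ik})(h_i^2-1),
\end{equation}
also when $j=k$. Define $d_{ij}\ge0$ by
\begin{equation}\label{DIST}
\sinh d_{ij}=\frac{h_j/h_i+c_{ij}}{s_{ij}\sqrt{1-h_i^{-2}}}.
\end{equation}
Then (\ref{UU}) says that $|u_j|=s_{ij}\cosh d_{ij}$ and that
\begin{equation}\label{THETA}
\cos\theta_i^{jk}=\tanh d_{ij}\tanh d_{ik}-\frac{b_i^{jk}}{\cosh d_{ij}\cosh d_{ik}}.
\end{equation}
Because $b_i^{jk}\ge0$, {\it the angle $\theta_i^{jk}$ is a non-increasing
function of $d_{ij}$ and of $d_{ik}$.}

Finally, let $Z_i$ be the set of $j$ for which $0j$ and $ij$ are both right
edges. For every $h$, we have $d_{ij}=0$ exactly when $j\in Z_i$. Since $0i$ is
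not an edge, Lemma \ref{COMB}(b,c) gives:
\begin{equation}\label{ZERO}
|Z_i|\le2,\ \mbox{ and if }\ Z_i=\{j,k\}\ \mbox{ with } j\neq k,\
\mbox{ then } ijk \mbox{ is a triangle.}
\end{equation}

Section \ref{NEC} shows that the angles of a polyhedron lie in $A_C$. Section
\ref{UNI} shows that its heights are the only solution of (\ref{EQ}). We solve
(\ref{EQ}) for arbitrary angles in $A_C$ in Section \ref{SOL}, and build the
polyhedron in Section \ref{BUILD}.

\section{Conditions (1--5) are necessary.}\label{NEC}

\begin{prop}\label{NECESSARY}
The dihedral angles of every $P\in{\cal P}^0_C$ lie in $A_C$.
\end{prop}

We need one lemma, in dimensions two and three. In dimension two, ``face''
means side.

\begin{lem}\label{DISJOINT}
Let $P$ be a compact convex hyperbolic polygon or polyhedron with non-obtuse
angles between adjacent faces. If the faces $F_i$ and $F_k$ are disjoint, then
$\ip{v_i}{v_k}<-1$.
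\end{lem}

\Proof
Let $x\in P$. The foot of the perpendicular from $x$ to the hyperplane of $F_i$
is a positive multiple of $x'=x-\ip{x}{v_i}v_i$. For each $F_j$ adjacent to
$F_i$,
$$\ip{x'}{v_j}=\ip{x}{v_j}+c_{ij}\ip{x}{v_i}\le0.$$
These inequalities define $F_i$ within its hyperplane, so the foot lies in
$F_i$. The same holds for $F_k$. A shortest segment from $F_i$ to $F_k$ is
therefore perpendicular to both hyperplanes, and $v_i,v_k$ are its outward unit
tangents. If its length is $\ell>0$, then $\ip{v_i}{v_k}=-\cosh\ell$.
\Endproof

\Proofof{Proposition \ref{NECESSARY}}
Condition (1) is clear. Within its plane, the polygon $F_i$ has outward unit
normals $n_j=(v_j+c_{ij}v_i)/s_{ij}$, and $\ip{n_j}{n_k}=-b_i^{jk}$ whenever
$ijk$ is a 3-circuit. If $ijk$ is a triangle, the two sides meet at an angle
with cosine $b_i^{jk}$. Thus $b_i^{jk}<1$, which is (2) by (\ref{SIGN}), and the
angles of $F_i$ are non-obtuse. If $ijk$ is prismatic, the two sides are
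disjoint. Then Lemma \ref{DISJOINT}, applied to $F_i$, gives $b_i^{jk}>1$, which
is (3).

If (4) fails, some prismatic 4-circuit $ijkl$ has four right edges. Neither
diagonal is an edge, since it would create a prismatic 3-circuit with two right
edges. Non-adjacent faces are disjoint because $C$ is trivalent. By Lemma
\ref{DISJOINT}, the vectors $v_i+v_k$ and $v_j+v_l$ are both timelike. They are
also orthogonal, which is impossible.

If (5) fails, its six edges are right. Then $b=0$ at each corner of $F_i$, so
$F_i$ is a hyperbolic quadrilateral with four right angles. This too is
impossible.
\Endproof

\section{The dihedral angles determine the polyhedron.}\label{UNI}

\begin{prop}\label{UNIQUE}
The map ${\cal P}^0_C\to A_C$ is injective.
\end{prop}

This follows from the next two lemmas.

\begin{lem}\label{SOLVES}
For $P\in{\cal P}^0_C$, the numbers $h_i=-\ip{v_i}{v_0}$ form a height vector
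satisfying (\ref{EQ}).
\end{lem}

\Proof
They form a height vector by Lemma \ref{DISJOINT}. Write the normals as in
(\ref{NORMALS}), and let $i$ be far. The Euclidean plane
$T=w_i^\perp=\{v_0,v_i\}^\perp$ is tangent to the plane of $F_i$ at some point
$o$. In the Klein model $o+T$ of that plane, $F_i$ is the convex Euclidean
polygon
$$\{o+e:\ e\in T,\ \ip{e}{u_j}\le-\ip{o}{v_j}\mbox{ for all $j$ adjacent to $i$}\}.$$
Its outward normals are the $u_j$. So the $\theta_i^{jk}$ are its exterior
angles, and their sum is $2\pi$.
\Endproof

\begin{lem}\label{MAX}{\bf (Maximum Principle)}
Let $h$ and $h'$ be height vectors for the same angles in $A_C$. Suppose that
the maximum of $h_j/h'_j$ over far $j$ exceeds $1$ and is attained at $i$. Then
$\Theta_i(h)>\Theta_i(h')$.
\end{lem}

\Proof
We have $h_i>h'_i$, and $h_j/h_i\le h'_j/h'_i$ for every neighbor $j$, near or
far. By (\ref{DIST}), $d_{ij}(h)<d_{ij}(h')$ unless $j\in Z_i$, when both
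vanish. By (\ref{THETA}), $\theta_i^{jk}(h)\ge\theta_i^{jk}(h')$. Equality
requires that both of $j,k$ lie in $Z_i$, or that one does and $b_i^{jk}=0$.

Suppose that equality holds in every triangle at $i$. By (\ref{ZERO}), $i$ has
exactly three neighbors $j,k,l$, with $Z_i=\{j,k\}$ and $b_i^{jl}=b_i^{kl}=0$.
Then $jl$ and $kl$ are right, so $jkl$ is a triangle by Lemma \ref{COMB}(a).
This forces $N=4$, a contradiction.
\Endproof

\Proofof{Proposition \ref{UNIQUE}}
By Lemma \ref{MAX}, the equations (\ref{EQ}) have at most one solution. By Lemma
\ref{SOLVES}, the angles therefore determine every $\ip{v_i}{v_0}$. Any face can
be the base, so the angles determine every $\ip{v_i}{v_j}$. The normals of a
compact polyhedron span $E^{3,1}$. Hence the normals of two polyhedra with the
same angles correspond under a linear isometry. This isometry carries the cone
over one polyhedron to the cone over the other, so it preserves $\HH^3$.
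\Endproof

\section{The height equations have a solution.}\label{SOL}

\begin{prop}\label{EXIST}
For any angles in $A_C$, some height vector satisfies (\ref{EQ}).
\end{prop}

Call a height vector a {\it subsolution} if $\Theta_i(h)\le2\pi$ for every far
$i$. The solution will be a maximal subsolution, so we need an upper bound.

\begin{lem}\label{BOUND}
The set of subsolutions is bounded.
\end{lem}

\Proof
Otherwise there is a sequence of subsolutions along which some heights tend to
infinity and the others stay bounded. The vertices of the first kind are all
far. Let $S$ be the vertex set of a connected component of the subcomplex that
they span.

We first find the limits of the angles at $S$. Put
$L_{ij}=(h_i^2+h_j^2+2c_{ij}h_ih_j-s_{ij}^2)^{1/2}$. Then $\cos\theta_i^{jk}$ is
the right side of (\ref{UU}) divided by $L_{ij}L_{ik}$. Let $ijk$ be a triangle
with $i\in S$ and $k\notin S$. Then $h_k$ is bounded, $L_{ik}/h_i\to1$, and
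$L_{ij}$ is comparable to $h_i+h_j$. The right side of (\ref{UU}) is
$h_i(c_{ik}h_j-c_{jk}h_i)+O(h_i+h_j)$, so
\begin{equation}\label{LIMIT}
\cos\theta_i^{jk}=\frac{c_{ik}h_j-c_{jk}h_i}{L_{ij}}+o(1).
\end{equation}
There are three kinds of triangles $ijk$ meeting $S$.
\begin{itemize}
\item If only $i$ is in $S$, then (\ref{LIMIT}) gives
$\theta_i^{jk}\to\pi-\alpha_{jk}$.
\item If only $i$ and $j$ are in $S$, then $\theta_i^{jk}+\theta_j^{ik}\to\pi$,
since the fraction in (\ref{LIMIT}) is antisymmetric in $i$ and $j$.
\item If all three are in $S$, the three angles are those of the hyperbolic
triangle with vertices $w_p/\sqrt{h_p^2-1}$. Its side lengths tend to $0$ by
(\ref{W}), so its angle sum tends to $\pi$.
\end{itemize}

Let $f_2$ and $f_3$ count the triangles of the last two kinds, and let $\sigma$
be the sum of $\pi-\alpha_{jk}$ over the triangles of the first kind. Adding the
inequalities $\Theta_i\le2\pi$ over $S$ and taking the limit gives
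$$\sigma+\pi(f_2+f_3)\le2\pi|S|.$$
The subcomplex spanned by $S$ has $(f_2+3f_3)/2$ edges and $f_3$ triangles. It
is connected and is not the whole sphere, so its Euler characteristic
$|S|-(f_2+f_3)/2$ is at most $1$. Therefore $\sigma\le2\pi$.

Let $W$ be the union of the triangles of $C^*$ with no vertex in $S$. It
includes all triangles at $0$. Its frontier $\Gamma$ consists of the edges lying
in exactly one triangle of $W$. So $\Gamma$ has even degree at every vertex, and
it separates $0$ from $S$. Each edge of $\Gamma$ is the side $jk$ of a triangle
of the first kind, and contributes at least $\pi/2$ to $\sigma$. Hence $\Gamma$
is a 3-circuit with angle sum $\ge\pi$ or a 4-circuit of right edges. By Lemma
\ref{COMB}, one side of $\Gamma$ contains no vertex. This is a contradiction.
\Endproof

\Proofof{Proposition \ref{EXIST}}
Give every far vertex the height $1+\epsilon$, and let $\epsilon\to0$. Then
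$d_{ij}\to\infty$ unless $j\in Z_i$. By (\ref{THETA}), the angle $\theta_i^{jk}$
tends to $0$ if neither of $j,k$ is in $Z_i$, tends to $\pi/2$ if one is, and is
a constant less than $\pi$ if both are. By (\ref{ZERO}), the limit of $\Theta_i$
is less than $2\pi$. So we have a subsolution for some $\epsilon>0$.

The subsolutions whose far heights are all at least $1+\epsilon$ thus form a
non-empty set, which is compact by Lemma \ref{BOUND}. Choose $h$ in this set
with $\sum h_i$ maximal. If $\Theta_i(h)<2\pi$ for some $i$, increase $h_i$ so
slightly that this remains true. At each far neighbor $j$ the only effect is to
increase $d_{ji}$, so $\Theta_j$ does not increase. We obtain a larger
subsolution, contrary to the choice of $h$.
\Endproof

\section{Every solution comes from a polyhedron.}\label{BUILD}

\begin{prop}\label{ONTO}
The map ${\cal P}^0_C\to A_C$ is surjective.
\end{prop}

Fix angles in $A_C$ and a solution $h$ of (\ref{EQ}). We construct the normals,
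show that non-adjacent ones have negative product, and read off the polyhedron.
We identify $\HH^2$ with the set of rays through its points.

\begin{lem}\label{TILE}
There are vectors $w_i\in E^{2,1}$, $i\ne0$, satisfying (\ref{W}) on every
triangle of $D$, with the following property. Let $\phi$ send the point of $D$
with barycentric coordinates $(a_p)$ to the ray through $\sum a_pw_p$, and let
$\Omega\subset D$ be the set where this ray is timelike. Then $\phi$ maps
$\Omega$ homeomorphically onto $\HH^2$.
\end{lem}

\Proof
Orient $D$ and $E^{2,1}$. By a {\it frame} of a triangle we mean a basis as in
Lemma \ref{LOCAL} that is positively oriented in the cyclic order of the
triangle. Let $ijk$ and $ijl$ be adjacent triangles of $D$. A frame of the first
determines exactly one frame of the second with the same $w_i$ and $w_j$.
Indeed, these two vectors span a plane of signature $(1,1)$, so (\ref{W})
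determines $w_l$ up to reflection in that plane, and the orientation puts $w_l$
on the side opposite to $w_k$.

Carry a frame in this way once around a far vertex $i$. The vector $w_i$ stays
fixed, while the projections $u_j$ turn, always in the same direction, through
the total angle $\Theta_i(h)=2\pi$. So the frame returns to itself. Since $D$ is
simply connected, the same is then true along every closed chain of adjacent
triangles. Starting from one frame, we therefore obtain well-defined vectors
$w_i$. This description also shows that $\phi$ is a local homeomorphism on the
interior of $D$: inside the triangles, across the edges, and at the far
vertices.

By Lemma \ref{LOCAL}, $\Omega$ misses $\partial D$ and meets every interior
edge. By (\ref{Q}), its intersection with a triangle $t$ is the convex set
$\{\sum a_ph_p>(a^TG_ta)^{1/2}\}$. Hence $\Omega$ is connected. The timelike
rays form two open discs, $\HH^2$ and $-\HH^2$. After changing the signs of all
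the $w_i$ if necessary, $\phi(\Omega)\subset\HH^2$. The local homeomorphism
$\phi:\Omega\to\HH^2$ is proper, because $D$ is compact and
$\Omega=\phi^{-1}(\HH^2)$. So it is a connected covering of a disc, hence a
homeomorphism.
\Endproof

Define $v_0,\dots,v_{N-1}$ by (\ref{NORMALS}). These unit vectors span
$E^{3,1}$, and $\ip{v_i}{v_j}=-c_{ij}$ for every edge $ij$ of $C^*$.

\begin{lem}\label{APART}
If $i$ and $m$ are distinct and not adjacent, then $\ip{v_i}{v_m}\le-1$.
\end{lem}

\Proof
This is clear if one of them is $0$, so suppose that neither is. The sphere at
infinity of $\HH^3$ consists of the rays of null vectors $\xi$ with $\xi_0>0$.
On it, $\ip{\xi}{v_i}>0$ defines an open round disc $U_i$. The map
$y\mapsto(y,1)$ identifies $\HH^2$ with an open hemisphere, and the part of
$U_i$ in this hemisphere is
$$B_i=\{y\in\HH^2:\ip{y}{w_i}+h_i>0\}.$$
It is connected, being the intersection of two round discs. Identify $\HH^2$
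with $\Omega$ by $\phi$. We claim that $B_i$ lies in the open star of $i$ in
$D$. It suffices to show that $B_i$ misses the link of $i$ and meets the open
star.

Let $y=a_jw_j+a_kw_k\in\HH^2$, where $ijk$ is a triangle of $D$ and
$a_j,a_k\ge0$. By (\ref{Q}), the number $\eta=a_jh_j+a_kh_k$ is at least $1$. So
$$\ip{y}{w_i}=-a_jc_{ij}-a_kc_{ik}-\eta h_i\le-h_i,$$
and $B_i$ misses the link.

If $i$ is far, $B_i$ contains the vertex $w_i/\sqrt{h_i^2-1}$ itself. If $i$ is
near, take $y\in\HH^2$ in a triangle at $i$, and put $y_\tau=y+\tau w_i$. The
quadratic $\ip{y_\tau}{y_\tau}$ is negative at $\tau=0$ and has positive leading
coefficient. At its positive root, its derivative $2\ip{y_\tau}{w_i}$ is
therefore positive. For slightly smaller $\tau$, the ray through $y_\tau$ is a
point of $B_i$ in the open star. This proves the claim.

The open stars of $i$ and $m$ are disjoint, so $B_i\cap B_m=\emptyset$. If the
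open set $U_i\cap U_m$ were non-empty, it would contain a point $(y,\pm1)$ with
$y\in\HH^2$. It would then contain $(y,1)$, because $h_i,h_m\ge0$. Hence $U_i$
and $U_m$ are disjoint. But their boundaries cross if $|\ip{v_i}{v_m}|<1$, and
one contains the other if $\ip{v_i}{v_m}\ge1$.
\Endproof

Thus $\ip{v_i}{v_m}\le0$ for all $i\ne m$, with equality only for right edges.

\begin{lem}\label{GRAM}
After changing the signs of all the $v_i$ if necessary, there is for each
triangle $t$ of $C^*$ a point $x_t\in\HH^3$ with $\ip{x_t}{v_i}=0$ for $i\in t$
and $\ip{x_t}{v_m}<0$ for $m\notin t$.
\end{lem}

\Proof
By (\ref{POS}), the $v_i$ with $i\in t$ span a positive definite hyperplane. Let
$x_t$ be normal to it, with $\ip{x_t}{x_t}=-1$. For $m\notin t$ write
$$v_m=\lambda_mx_t-z_m,\qquad z_m\in x_t^\perp.$$
Then $\ip{z_m}{v_i}\ge0$ for $i\in t$. By (\ref{POS}), $z_m$ is a non-negative
combination of these $v_i$. Hence, for distinct $m,n\notin t$,
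$$\lambda_m\lambda_n=\ip{z_m}{z_n}-\ip{v_m}{v_n}\ge0.$$
Choose the sign of $x_t$ so that every $\lambda_m\ge0$.

Suppose that $\lambda_m=0$. Then $v_m+z_m=0$ is a relation
$\sum_{i\in R}\mu_iv_i=0$ with all $\mu_i>0$, where $|R|\ge2$ and
$v_i\in x_t^\perp$ for $i\in R$. Taking its product with $v_n$ for $n\notin R$
shows that every vertex in $R$ is joined to every vertex outside $R$ by a right
edge. There are at least two vertices outside $R$, since otherwise the span of
all the $v_i$ would be positive definite. As $N\ge5$, this contradicts Lemma
\ref{COMB}(c). So $\ip{x_t}{v_m}=-\lambda_m<0$.

Finally, $x_t=(v_m+z_m)/\lambda_m$ is a non-negative combination of the normals,
so $\ip{x_t}{x_{t'}}\le0$ for every triangle $t'$. Thus the $x_t$ all lie in
$\HH^3$ or all lie in $-\HH^3$. In the second case, change all signs.
\Endproof

\Proofof{Proposition \ref{ONTO}}
Since the $v_i$ span $E^{3,1}$, the inequalities $\ip{x}{v_i}\le0$ define the
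cone over a convex polytope. By Lemma \ref{GRAM}, each $x_t$ gives a vertex of
this polytope, at which exactly three independent inequalities are equalities.
So the polytope is three-dimensional and has three edges at $x_t$. They end at
the $x_{t'}$ for the three triangles $t'$ adjacent to $t$. The edge graph of a
polytope is connected, so there are no other vertices. The cone therefore meets
$\HH^3$ in a compact polyhedron with vertices $x_t$ and outward normals $v_i$,
in which $x_t\in F_i$ exactly when $i\in t$. This polyhedron has type $C$ and
the prescribed dihedral angles.
\Endproof

Propositions \ref{NECESSARY}, \ref{UNIQUE} and \ref{ONTO} prove Andreev's
Theorem.

\vspace{.1in}
\Proofof{Theorem \ref{HOMEO}}
The map is a continuous bijection, and it remains to show that its inverse is
continuous. Let $h$ solve (\ref{EQ}) for $\alpha\in A_C$. For $\lambda>1$ close
to $1$, let $h^\pm$ be obtained by multiplying the far heights by
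$\lambda^{\pm1}$. Lemma \ref{MAX} gives $\Theta_i(h^-)<2\pi<\Theta_i(h^+)$ for
all far $i$. These inequalities persist for $\alpha'\in A_C$ close to $\alpha$,
with the near heights changed accordingly. By Lemma \ref{MAX} again, the
solution for $\alpha'$ lies between $h^-$ and $h^+$. Since the base is
arbitrary, all the products $\ip{v_i}{v_j}$ depend continuously on the angles.
So do the coordinates of the normals in the basis obtained by Gram--Schmidt from
the three normals at a vertex followed by a fourth.
\Endproof

\section{Example: the right-angled dodecahedron}

When all edges are right, (\ref{DIST}) and (\ref{THETA}) reduce to
$$\cos\theta_i^{jk}=\frac{h_j}{\sqrt{h_i^2+h_j^2-1}}\cdot\frac{h_k}{\sqrt{h_i^2+h_k^2-1}}.$$
In the dodecahedron the five near faces have height $0$. By uniqueness and
symmetry, the next five have a common height $x$. Let $y$ be the height of the
top face. The five angles $\theta$ at the top face are equal. At a face of
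height $x$, three of the angles are $\pi/2$ and the other two are equal. So the
height equations are
$$\frac{x^2}{x^2+y^2-1}=\cos\frac{2\pi}{5},\qquad
\frac{x^2}{2x^2-1}\cdot\frac{y^2}{x^2+y^2-1}=\frac12.$$
Their solution is $x=(1+\sqrt5)/2$ and $y=x^2$, for which $2x^2-1=x^3$ and
$x^2+y^2-1=2x^3$. These two numbers are the hyperbolic cosines of the edge
length and of the distance between opposite faces.

\end{document}
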